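\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{idefinition}[itheorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\sA}{\mathcal A}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sS}{\mathcal S}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
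\newcommand{\BZ}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title[Shimura correspondence for division algebras]{The Shimura Correspondence for Metaplectic Covers of $p$-adic Division Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a central division algebra of degree $n$ over a $p$-adic field containing the $r$-th roots of unity, with $r$ prime to $n$. We prove the Shimura correspondence, with an exact character identity, between the $r$-fold Kazhdan--Patterson covers of $D^\times$ and $D^\times$ itself. The prime $p$ may divide $r$. This classifies the genuine representations of these wildly ramified covers and gives their dimensions. The proof is local. It expresses the products of conjugacy classes in both groups as $p$-adic integrals over one family of Jacobians of plane curves.
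\end{abstract}
\maketitle

\section{Introduction}

The Shimura correspondence relates the genuine representations of a covering group to the representations of a linear group. It goes back to Shimura's work \cite{Shi} on modular forms of half-integral weight. For the $r$-fold covers of $\GL_n$ defined by Kazhdan and Patterson \cite{KP}, it is a character identity in which an element $a$ of the linear group is matched with a lift of $a^r$ \cite{FK}. The Langlands program for covering groups \cite{GGW} leads one to expect such an identity for the inner forms of $\GL_n$ as well. In this paper we prove it for division algebras.

Let $F$ be a finite extension of $\BQ_p$ containing the group $\mu_r$ of all $r$-th roots of unity, with normalized absolute value $|\cdot|$. Let $D$ be a central division algebra over $F$ of degree $n\geq2$, and put $G=D^\times$. We write $\det$ for the reduced norm. The unramified extension $E/F$ of degree $n$ splits $D$, so that $G\subset\GL_n(E)$.

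\begin{idefinition}
Assume $\gcd(n,r)=1$. An $r$-fold \textbf{Kazhdan--Patterson cover}
\[
1\to\mu_r\to\wt G\to G\to1
\]
is the restriction to $G$ of an $r$-fold Kazhdan--Patterson cover of $\GL_n(E)$, with any twisting parameter.
\end{idefinition}

The construction is recalled in Subsection \ref{ss:lifts}. On a maximal subfield $L\subset D$, the commutator of the restricted cover is the $n$-th power of the Hilbert symbol of $L$, up to a factor depending on determinants. Thus $\gcd(n,r)=1$ is exactly the condition for the restriction to be again of Kazhdan--Patterson type. We assume it throughout.

Fix a faithful character $\epsilon$ of $\mu_r$. A representation of $\wt G$ is \emph{genuine} if $\mu_r$ acts by $\epsilon$. An element $a\in G$ is \emph{regular} if $F[a]$ has degree $n$. If its eigenvalues are $\alpha_1,\dots,\alpha_n$, put
\[
\Delta(a)=\Big|\prod_{i\neq j}(1-\alpha_i/\alpha_j)\Big|^{1/2}.
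\]
For $a$ regular or central we define a canonical lift $a^*\in\wt G$ of $a^r$. When $r$ is odd, it is the $r$-th power of any lift of $a$. Let $\wt F^\times$ be the preimage of $F^\times$ in $\wt G$, and let $m^2$ be the index in $\wt F^\times$ of the center of $\wt G$. Our main result is the following (see Theorem \ref{thm:main}).

\begin{itheorem}\label{thm:intro}
Let $\wt\omega$ be a genuine character of the center of $\wt G$, and put $\omega(\lambda)=\wt\omega(\lambda^*)$ for $\lambda\in F^\times$. There is a unique bijection $\wt\pi\leftrightarrow\pi$ between the irreducible smooth representations of $\wt G$ with central character $\wt\omega$ and those of $G$ with central character $\omega$ such that
\[
\Delta(a^r)\,\chi_{\wt\pi}(a^*)=m\,|r|^{-(n-1)/2}\,\Delta(a)\,\chi_\pi(a)
\]
for all regular $a\in G$.
\end{itheorem}

If $p\nmid r$, the order of the profinite group $G/F^\times$ is prime to $r$, and the theorem is essentially Galois conjugation of characters. Its content lies in the wild case $p\mid r$. The difference is visible in the following consequences (see Corollaries \ref{cor:dim} and \ref{cor:FS}).

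\begin{itheorem}
Corresponding representations satisfy $\dim\wt\pi=m\,|r|^{-(n^2-1)/2}\dim\pi$. The $r$-th Frobenius--Schur indicator of every irreducible representation of $D^\times/F^\times$ is non-negative.
\end{itheorem}

We also obtain Langlands parameters for the genuine representations, and a Jacquet--Langlands correspondence between the covers of any two division algebras of degree $n$ (Corollary \ref{cor:LLC}). We do not treat covers whose degree has a factor in common with $n$, nor the groups $\GL_d(D)$ with $d>1$.

Since $G$ is compact modulo its center, its characters are determined by the way conjugacy classes multiply, and the same holds for $\wt G$. We therefore compare two integrals over pairs $(a,b)\in G^2$. For $\wt G$ we fiber the space of pairs by the plane curve $\Gamma:\det(1-xa-yb)=0$. A generic fiber, modulo conjugation, is open in a torsor under the Jacobian of $\Gamma$. We show that on it the metaplectic cocycle is the character defined by the Brauer class $(x,y)_r$. By Lichtenbaum's duality theorem, only the curves that split both $D$ and $(x,y)_r$ contribute.

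For $G$ we fiber the same space in another way, by the curve $\det(1-a\otimes X-b\otimes Y)=0$. Here $X$ and $Y$ commute up to a primitive $r$-th root of unity, and $x=X^r$, $y=Y^r$. The curves that occur are again exactly those that split $D$ and $(x,y)_r$, and the fibers have the same volumes up to a constant.

We now describe the relation to earlier work. For the split group, the correspondence was constructed by Flicker \cite{Fli} for $\GL_2$ and by Flicker and Kazhdan \cite{FK} for $\GL_n$, and it was revisited by Mezo \cite{Mez} and Zou \cite{Zou}. Those arguments use the trace formula, and we use none of them. The central extensions of $\SL_1(D)$ were studied by Prasad and Raghunathan \cite{PRag}. We know of no earlier proof of Theorem \ref{thm:intro} for $p\mid r$. The convolution algebras of class functions of different local division algebras are compared by Hrushovski and Kazhdan in \cite{HK}.

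The method of comparing two $p$-adic integrals along generic abelian fibers, with one integrand given by a Brauer class, is due to Groechenig, Wyss and Ziegler \cite{GWZ}. In the presence of marked points, Su, Wang and Wen \cite{SWW} use the divisors over those points to find rational points on the fibers, as we do in Theorem \ref{thm:rational}. The description of pairs of matrices by line bundles on plane curves is classical \cite{Bea,VdB}. For modules on quantum planes see \cite{ATV}, and for the averaging of Lax matrices at a root of unity see \cite{Tar}. Our formula for the cocycle is a version of separation of variables for the $K_2$-classes considered in \cite{FG,GK}.

The paper is organized as follows. Section 2 describes the generic fibers of the two fibrations and their rational points. Section 3 computes the measure and the metaplectic cocycle along the fibers. Section 4 proves the correspondence and its consequences.

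\section{Quantum Spectral Curves}

Fix a primitive $r$-th root of unity $q\in F$, an algebraic closure $k$ of $F$, and an isomorphism $D\otimes_Fk\cong M_n(k)$. Let $\sP$ be the affine space over $F$ with $\sP(F)=D^2$. Put $g=(n-1)(n-2)/2$. The results of this section and of Subsection \ref{ss:measure} will be used twice, once for the given $r$ and once with $r$ replaced by $1$.

\subsection{Pencils on the quantum plane}

Let $S$ be the graded $F$-algebra generated by $X,Y,Z$ in degree one, with $Z$ central and $YX=qXY$. The elements $x=X^r$, $y=Y^r$, $z=Z^r$ are central. We use them as coordinates on $\BP^2$, and we call the curve $xyz=0$ the \emph{triangle}.

Let $\sA_j$ be the sheaf on $\BP^2$ associated with $\bigoplus_l S_{j+rl}$. The monomial basis of $S$ shows that $\sA_j$ is a sum of line bundles, with
\[
H^0(\sA_j)=S_j,\qquad H^1(\sA_j)=H^2(\sA_j)=0\qquad(j\geq-1).
\]
The sheaf of algebras $\sA=\sA_0$ is Azumaya of degree $r$ off the triangle, where it is the symbol algebra $(x,y)_r$ in the chart $z=1$. Each $\sA_j$ is locally free of rank one over $\sA$, and $\sHom_\sA(\sA_i,\sA_j)=\sA_{j-i}$. All modules are right modules.

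For $(a,b)\in\sP(k)$ define $M(a,b)$ by
\begin{equation}\label{eq:pres}
0\to\sA_{-1}^n\xrightarrow{\ Z-aX-bY\ }\sA^n\to M(a,b)\to0 .
\end{equation}
The first map is injective because it is invertible at the origin $(0:0:1)$. Replacing $X,Y$ by $r\times r$ matrices with $YX=qXY$, $X^r=x$ and $Y^r=y$, put
\[
\Phi_{a,b}(x,y)=\det(1-a\otimes X-b\otimes Y).
\]
This is a polynomial in $x,y$ of degree at most $n$ with constant term $1$. We homogenize it to degree $n$ and call its zero scheme $\Gamma\subset\BP^2$ the \emph{spectral curve}.

\begin{lemma}\label{lem:basic}
Let $M=M(a,b)$.
\begin{enumerate}
\item $M$ is a pure $\sO_\Gamma$-module with support $\Gamma$, and $H^0(M)=k^n$, $H^1(M)=0$. If $\Gamma$ is reduced and has no component in the triangle, then $M$ has rank $r$, and $\sEnd_\sA(M)$ lies between $\sO_\Gamma$ and its normalization.
\item The homomorphisms $M(a,b)\to M(a',b')$ are the matrices intertwining the two pairs.
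\item A flat family of $\sA$-modules with one fiber $M$ is, near that fiber, given by a family of pairs through $(a,b)$. An extension of two modules of the form \eqref{eq:pres}, of any sizes, is given by a block triangular pair with the two given diagonal blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sheaf $M$ has projective dimension one over $\sO_{\BP^2}$, so it is pure. Off the triangle it is locally Morita equivalent to the cokernel of a matrix with determinant $\Phi_{a,b}$. In particular the $\sO$-linear determinant of the first map in \eqref{eq:pres} is $\Phi_{a,b}^r$, which gives the support. The same two remarks, applied to the universal family over $\sP$, show that $\Phi$ kills that family. Under the last hypothesis $M$ is generically a simple $\sA$-module, so $\sEnd_\sA(M)$ is finite, torsion free and generically equal to $\sO_\Gamma$. The cohomology is read off from \eqref{eq:pres}.

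(2) The surjection in \eqref{eq:pres} is the evaluation map $H^0(M)\otimes\sA\to M$. So a homomorphism lifts uniquely to the resolutions, and the lift consists of two constant matrices. They are equal, by comparison of the coefficients of $Z$.

(3) As $H^1(M)=0$, the surjection $\sA^n\to M$ extends to the family. Its kernel is flat, and as $H^1(\sA)=0$, the isomorphism of the kernel with $\sA_{-1}^n$ extends too. The coefficient of $Z$ stays invertible, and we normalize it to $1$. For an extension, the vanishing of $H^1$ allows us to apply the horseshoe lemma.
\end{proof}

\subsection{The spectral maps}

Suppose that $a,b$ are invertible, and put $c=ab^{-1}$. Using $(Y^{-1}X)^r=(-1)^{r-1}x/y$, we find that the restrictions of $\Phi_{a,b}$ to the three sides of the triangle are
\begin{equation}\label{eq:sides}
\det(z-xa^r),\qquad\det(z-yb^r),\qquad\det(-b^r)\det(xc^r+y).
\end{equation}

Let $\sS$ be the affine space with coordinates $s_{ij}$, where $i,j\geq0$ and $0<i+j\leq n$. We call $(i,j)$ \emph{interior} if $i,j>0$ and $i+j<n$, and \emph{boundary} otherwise. There are $g$ interior and $3n-1$ boundary indices.

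\begin{definition}
The \emph{spectral map} $h_r:\sP\to\sS$ is defined as follows. For a boundary index, $s_{ij}$ is the coefficient of $x^iy^j$ in $\det(1-xa-yb)$. For an interior index, it is the coefficient of $x^iy^j$ in $\Phi_{a,b}$.
\end{definition}

Where $s_{n0}s_{0n}\neq0$, the boundary coordinates amount to the triple $t=(f_a,f_b,f_c)$ of characteristic polynomials. These are subject only to $\det a=\det c\det b\neq0$. We write $s=(t,u)$, with $u\in\BA^g$ the interior part. Let $t^r$ be obtained from $t$ by raising all roots to the $r$-th power.

By \eqref{eq:sides}, if $h_r(a,b)=(t,u)$, then $\Phi_{a,b}$ is the polynomial with coefficients $(t^r,u)$. We denote the corresponding curve by $\Gamma(t^r,u)$. We call $s=(t,u)$ \emph{good} if this curve is smooth and meets the triangle in $3n$ distinct points.

The image of $h_r$ contains a good point. Indeed, take $a^n=b^n=1$ with $ba=\zeta ab$, where $\zeta$ has order $n$. Then $a\otimes X$ and $b\otimes Y$ commute up to a primitive $nr$-th root of unity, and $\Phi_{a,b}=1-x^n-y^n$.

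\subsection{Generic fibers of the spectral maps}

Let $s\in\sS(k)$ be good, with curve $\Gamma$ and Jacobian $J$. Near a point $P$ of $\Gamma$ on the triangle, $\sA$ is generated by two elements $U,\Pi$ which commute up to $q^{\pm1}$. Here $U^r$ is a unit and $\Pi^r$ is a uniformizer of $\Gamma$. On the sides $y=0$, $x=0$, $z=0$ we take $(U,\Pi)$ to be $(X,Y)$, $(Y,X)$, $(YX^{-1},ZX^{-1})$ respectively.

Let $M$ be an $\sA$-module which is locally free of rank $r$ over $\sO_\Gamma$. Then $M_P/M_P\Pi$ is one-dimensional. The scalar by which $U$ acts on it is the \emph{type} of $M$ at $P$. Reducing \eqref{eq:pres} modulo $\Pi$ shows that the types of $M(a,b)$ on the three sides are the eigenvalues of $a^{-1}$, $b^{-1}$ and $-c$.

\begin{lemma}\label{lem:types}
If two such modules $M,M'$ have the same types, then $N=\sHom_\sA(M,M')$ is a line bundle on $\Gamma$, and $M\otimes N\cong M'$.
\end{lemma}

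\begin{proof}
Since $\sEnd_\sA(M)=\sO_\Gamma$, it suffices to show that $M$ and $M'$ are isomorphic over each completed local ring $\widehat\sO$ of $\Gamma$. Off the triangle this is Morita equivalence. On the triangle, let $e\in\widehat\sO[U]\cong\widehat\sO^r$ be the idempotent belonging to the type. By Nakayama's lemma, $M\otimes\widehat\sO$ is a quotient of $e(\sA\otimes\widehat\sO)$. Both are free of rank $r$ over $\widehat\sO$, so they are isomorphic.
\end{proof}

\begin{proposition}\label{prop:fiber}
There is a dense open subset $\sS^\diamond\subset\sS$ of good points, defined over $F$, over which $h_r$ is smooth and surjective. If $s\in\sS^\diamond(k)$ and $M$ is the module of a point of $h_r^{-1}(s)$, then $N\mapsto M\otimes N$ defines an isomorphism from a dense open subset $J^\circ\subset J$ onto $h_r^{-1}(s)/\PGL_n$.
\end{proposition}

\begin{proof}
Let $s$ be any good point in the image. The pairs in $h_r^{-1}(s)$ are irreducible because $\Gamma$ is, so $\PGL_n$ acts freely on them with a geometric quotient.

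Let $J^\circ$ be the set of $N$ for which $M\otimes N$ comes from a pair. It is open by Lemma \ref{lem:basic}(3). Such a pair has the same curve and the same types as $M$, so it lies in $h_r^{-1}(s)$. Conversely, the module of any point of $h_r^{-1}(s)$ is $M\otimes N$ for a unique $N$, by Lemma \ref{lem:types}. Comparing Euler characteristics gives $\deg N=0$. By Lemma \ref{lem:basic}(2),(3) we obtain a bijective morphism $J^\circ\to h_r^{-1}(s)/\PGL_n$.

The fiber thus has dimension $g+n^2-1=\dim\sP-\dim\sS$. Hence $h_r$ is dominant, and generic smoothness provides $\sS^\diamond$. Over $\sS^\diamond$ our bijective morphism has smooth source and target, so it is an isomorphism, since the characteristic is zero.
\end{proof}

\subsection{Rational points on the generic fibers}

For $(a,b)\in D^2$, the map $Z-aX-bY:D\otimes\sA_{-1}\to D\otimes\sA$ is defined over $F$. Its cokernel $\mathbf M(a,b)$ is a $D\otimes\sA$-module, which over $k$ is Morita equivalent to $M(a,b)$.

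We call $s=(t,u)\in\sS(F)$, or $t$ itself, \emph{elliptic} if the three polynomials in $t$ are irreducible over $F$. A good point in $h_r(D^2)$ is elliptic, because $D$ is a division algebra.

We write $\Pic(\Gamma)$ for the group of line bundles defined over $F$. As $\Gamma$ has a rational divisor of degree $n$, the subgroup $\Pic^0(\Gamma)\subset J(F)$ contains $nJ(F)$. So it is compact and open.

\begin{theorem}\label{thm:rational}
Let $s\in\sS^\diamond(F)$ be elliptic, with curve $\Gamma$. Then $h_r^{-1}(s)(F)$ is non-empty if and only if the field $F(\Gamma)$ splits both $D$ and $(x,y)_r$. In that case, for a module $\mathbf M_s$ coming from this fiber, the map $N\mapsto\mathbf M_s\otimes N$ is a bijection
\[
\Pic^0(\Gamma)\cap J^\circ(F)\longrightarrow h_r^{-1}(s)(F)/G .
\]
\end{theorem}

\begin{proof}
The generic stalk of $\mathbf M(a,b)$ is a module of dimension $nr$ over the central simple $F(\Gamma)$-algebra $D\otimes(x,y)_r$ of degree $nr$. So this algebra is split. As $n$ and $r$ are coprime, both factors are split.

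Next, let $\mathbf M$ be a $D\otimes\sA$-module over $F$ which comes from a pair over $k$. We claim that it comes from a pair in $D^2$. Indeed, $H^0(\mathbf M)$ is one-dimensional over $D$, and a basis gives a surjection $D\otimes\sA\to\mathbf M$. If $\mathbf K$ is the kernel, then $\Hom(D\otimes\sA_{-1},\mathbf K)$ is one-dimensional over $D$, and a basis of it is an isomorphism. This proves the claim, and the pair is unique up to conjugation by $G$. The line bundle of Lemma \ref{lem:types} is defined over $F$ when both modules are. Together with Proposition \ref{prop:fiber}, this gives the stated bijection.

It remains to show that the fiber has a rational point when both algebras are split. Choose a simple module over the split algebra $D\otimes(x,y)_r$, and in it a $D\otimes\sA$-lattice $\mathbf M'$ on $\Gamma$. Over $k$ it corresponds to an $\sA$-module $M'$ of rank $r$. Let $M$ be the module of a $k$-point of $h_r^{-1}(s)$.

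Each side of the triangle meets $\Gamma$ in a single closed point $P$. The types of $M'$ above $P$ are the conjugates of one $r$-th root of $U^r(P)$ lying in $F(P)$. The same holds for the types of $M$, because they are prescribed by $t$. The two roots differ by a power of $q$. Replacing $\mathbf M'$ near $P$ by $\mathbf M'\Pi$ multiplies its type by $q^{\pm1}$. We may therefore assume that $M'$ and $M$ have the same types, so that $M'\cong M\otimes N'$.

The cohomology groups of $\mathbf M'$ are vector spaces over $D$. Hence $n^2$ divides
\[
\chi(\mathbf M')=n\chi(M')=n(n+r\deg N'),
\]
and so $n$ divides $\deg N'$. After twisting $\mathbf M'$ by a power of $\sO(1)$, we have $\deg N'=0$. Since $\Pic^0(\Gamma)$ is Zariski dense in $J$, it contains an $N$ with $N'\otimes N\in J^\circ$. By the claim, $\mathbf M'\otimes N$ comes from a point of $h_r^{-1}(s)(F)$.
\end{proof}

\section{Top Forms and $K_2$-Classes on the Space of Pairs}

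\subsection{The measure along the fibers}\label{ss:measure}

For a plane curve $\Gamma$ of degree $n$, its equation gives an isomorphism $H^1(\sO_\Gamma)\cong H^2(\BP^2,\sO(-n))$. This space has the basis $\xi_{ij}=x^{-i}y^{-j}z^{i+j-n}$, where $(i,j)$ is interior. When $\Gamma$ is smooth and defined over $F$, the basis determines a Haar measure $dN$ on $J(F)$. Let $\vol(\Gamma)$ be the volume of $\Pic^0(\Gamma)$. With the equation normalized to have constant term $1$, this number depends only on $\Gamma$, and not on $r$.

Each $\xi_{ij}$ defines a first order deformation of the trivial line bundle on the universal spectral curve over $\sP$. We tensor the universal module with it. By Lemma \ref{lem:basic}, this gives locally on $\sP$ a vector field $v_{ij}$, well defined modulo infinitesimal conjugations.

Let $w$ be the exterior product of the $g$ fields $v_{ij}$ and of the $n^2-1$ fields given by a basis of the Lie algebra of $G/F^\times$. It is a well defined regular polyvector field on $\sP$. Let $da\,db$ and $ds$ be constant top forms on $\sP$ and $\sS$.

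\begin{lemma}\label{lem:codim}
The zero locus of $w$ has codimension at least two.
\end{lemma}

\begin{proof}
We work over $k$. If $\Gamma$ is reduced and $\sEnd_\sA(M)=\sO_\Gamma$, then $w\neq0$ at the corresponding pair. Indeed, the only endomorphisms of $M$ are scalars, so the conjugation fields are independent. Moreover a first order deformation $N$ of $\sO_\Gamma$ is recovered as $\sHom_\sA(M,M\otimes N)$, so the $v_{ij}$ are independent modulo conjugation.

Suppose that the zero locus contains a hypersurface. This hypersurface is stable under conjugation and scaling, so it is defined by an invariant homogeneous polynomial $f$ of positive degree. On the space of diagonal pairs, the zero set of $f$ has codimension at most one. The value of $f$ at a triangular pair is its value at the diagonal part. To get a contradiction, it suffices to show that every diagonal pair outside a subset of codimension two is the diagonal part of a triangular pair with $\Gamma$ reduced and $\sEnd_\sA(M)=\sO_\Gamma$.

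Let $(a_i,b_i)$ be the diagonal entries. The module $M_i=M(a_i,b_i)$ is supported on the line $\ell_i:z=a_i^rx+b_i^ry$. Outside codimension two, these lines are distinct, none of them is a side of the triangle, and no three of them meet on the triangle.

We construct $M=M^{(n)}$ by successive extensions $0\to M^{(i-1)}\to M^{(i)}\to M_i\to0$. Since $\sHom_\sA(M_i,M^{(i-1)})=0$, the global $\Ext^1$ is the direct sum of the local ones at the intersection points. So we may choose the extension at each point separately.

At a point off the triangle, Morita equivalence reduces us to the commutative case. There we choose the extensions so that $M^{(i)}$ corresponds to the structure sheaf of $\ell_1\cup\dots\cup\ell_i$.

At a point $P=\ell_i\cap\ell_j$ on the triangle, with $j<i$, we choose any non-split extension. One exists. Indeed, $\Ext^1(M_i,M_j)$ is concentrated at $P$, and it contains the cokernel of
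\[
\Hom(\sA,M_j)\to\Hom(\sA_{-1},M_j),
\]
where the two spaces have dimensions $1$ and $2$.

By Lemma \ref{lem:basic}(3), $M$ comes from a triangular pair with the given diagonal. The equality $\sEnd_\sA(M)=\sO_\Gamma$ holds off the triangle by construction, and at smooth points of $\Gamma$ by Lemma \ref{lem:basic}(1). At a node on the triangle, the only other possibility is the normalization of $\sO_\Gamma$. Its idempotents would split the chosen extension.
\end{proof}

\begin{proposition}\label{prop:form}
There is a constant $\gamma\neq0$ such that $h_r^*ds=\gamma\cdot\iota_w(da\,db)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:fiber}, the factors of $w$ span the tangent spaces of the generic fibers of $h_r$. So the identity holds with a non-zero rational function $\gamma$. This function is regular where $w\neq0$. By Lemma \ref{lem:codim} it is a polynomial.

We compute its degree. The scaling $(a,b)\mapsto(\lambda a,\lambda b)$ corresponds to the substitution $(x,y)\mapsto(\lambda^rx,\lambda^ry)$, which multiplies $\xi_{ij}$ by $\lambda^{-r(i+j)}$. Hence the vector field $v_{ij}$ has weight $r(i+j)$, that is, its coefficients have degree $1+r(i+j)$. The two forms $\iota_w(da\,db)$ and $h_r^*ds$ therefore have weights
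\[
2n^2+r\sum_{\text{interior}}(i+j)\qquad\text{and}\qquad\sum_{\text{boundary}}(i+j)+r\sum_{\text{interior}}(i+j).
\]
The boundary sum is $n(n-1)+n(n+1)=2n^2$. So $\gamma$ has degree zero.
\end{proof}

\begin{corollary}\label{cor:fubini}
There is a constant $C_r>0$ such that, for every integrable conjugation invariant function $\varphi$ on $D^2$,
\[
\int_{D^2}\varphi\,|da\,db|=C_r\int\Big(\int_{\Pic^0(\Gamma)}\varphi(\mathbf M_s\otimes N)\,dN\Big)|ds| .
\]
The outer integral is over the elliptic $s\in\sS^\diamond(F)$ whose curve splits $D$ and $(x,y)_r$.
\end{corollary}

\begin{proof}
Proper subvarieties have measure zero, so we may apply Fubini's theorem over $\sS^\diamond$. By Theorem \ref{thm:rational}, a non-empty fiber is a principal bundle under the compact group $G/F^\times$ over a subset of full measure in $\Pic^0(\Gamma)$. The field $v_{ij}$ projects to the invariant vector field $\xi_{ij}$ on $J$. By Proposition \ref{prop:form}, the measure on the fiber is thus a constant times the product of $dN$ and a fixed Haar measure on $G/F^\times$.
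\end{proof}

\subsection{Lifts of cyclic matrices}\label{ss:lifts}

We write $K_2$ multiplicatively. For a commutative ring $A$, let $\wt\GL_n(A)$ be the pull-back of the Steinberg group $\St(A)$ along $a\mapsto\diag(a,\det a^{-1})$. For $A$ local, it is a central extension of $\GL_n(A)$ by $K_2(A)$.

Conjugation by $\diag(h,1)$ lifts uniquely to $\St(A)$. This gives an action $\wt a\mapsto{}^h\wt a$ of $\GL_n(A)$ on $\wt\GL_n(A)$. For commuting $h,a$ put $h\star a={}^h\wt a\cdot\wt a^{-1}\in K_2(A)$. We use the following standard facts, for $A$ local (\cite[\S\S8, 9, 14]{Mil}; compare \cite[\S0.1]{KP}).
\begin{enumerate}
\item[(K1)] For diagonal $h,a$ we have $h\star a=\prod_i\{h_i,a_i\}$. On the Steinberg generators, ${}^hx_{ij}(\lambda)=x_{ij}(h_i\lambda h_j^{-1})$.
\item[(K2)] The conjugate of $\wt a$ by a lift of $h$ is ${}^h\wt a\cdot\{\det h,\det a\}$.
\item[(K3)] If $B$ is an \'etale algebra over a field $K$, acting on itself, then $h\star a=\Nm_{B/K}\{h,a\}$ for $h,a\in B^\times$. For $K=E$, the $r$-th Hilbert symbol of this element is $(h,a)_B$, the product of the Hilbert symbols of the factors of $B$.
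\end{enumerate}
The Kazhdan--Patterson covers of $\GL_n(E)$ are obtained by pushing out $\wt\GL_n(E)$ along the Hilbert symbol $K_2(E)\to\mu_r$, and then twisting by a power of the cocycle $(\det a,\det b)_E$.

For a smooth $E$-variety $V$, the sections of the Zariski sheaf $\sK_2$ are the elements of $K_2(E(V))$ whose tame symbols along all prime divisors are trivial \cite[\S7]{Qui}.

\begin{lemma}\label{lem:rigid}
Let $V$ be a product of an affine space and groups $\GL_d$ over $E$, and let $\xi\in H^0(V,\sK_2)$. The Hilbert symbol of $\xi(P)$ is the same for all $P\in V(E)$ whose determinants are all $r$-th powers.
\end{lemma}

\begin{proof}
By Milnor's exact sequence \cite[Theorem 2.3]{Mil70}, a section of $\sK_2$ on $\BA^1$ is constant. A section on $\BG_m$ is a constant times $\{\lambda,e\}$, where $\lambda$ is the coordinate and $e\in E^\times$. Using affine lines, given by elementary matrices, we move $P$ to a point whose affine coordinates are $0$ and whose matrices have the form $\diag(\lambda,1,\dots,1)$ with $\lambda\in E^{\times r}$. We may then replace each $\lambda$ by $1$.
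\end{proof}

The space of monic polynomials of degree $n$ with non-zero constant term is $\BA^{n-1}\times\BG_m$, with the product of the roots as last coordinate. The universal companion matrix is the product of a monomial matrix and a unipotent triangular one. So it has a lift $\sigma$ over the coordinate ring of this $E$-variety.

If $v$ is a cyclic vector for an invertible matrix $a$, put
\[
\sigma(a,v)={}^h\sigma(f_a),\qquad h=(v,av,\dots,a^{n-1}v).
\]
This is a lift of $a$, and $\sigma(h'ah'^{-1},h'v)={}^{h'}\sigma(a,v)$ for all $h'$.

The next lemma is a form of the description of the tame symbol by determinants of lattices \cite{ADK}. Let $O\supset E$ be a discrete valuation ring with fraction field $K$, uniformizer $\varpi$ and residue field $\kappa$. Normalize the tame symbol by $\partial\{\varpi,e\}=\bar e$ for units $e$. For an automorphism of an $O$-module of finite length, $\det$ means the product of its determinants on the graded pieces of the $\varpi$-adic filtration.

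\begin{lemma}\label{lem:lattice}
Let $a\in\GL_d(O)$, with a lift $\wt a\in\wt\GL_d(O)$.
\begin{enumerate}
\item If $h\in M_d(O)\cap\GL_d(K)$ commutes with $a$, then $\partial(h\star a)=\det(a\mid O^d/hO^d)$.
\item If $d=n$ and $v\in O^n$ is cyclic over $K$, then $\partial(\sigma(a,v)\,\wt a^{-1})=\det(a\mid O^n/O[a]v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Push out $\wt\GL_d(K)$ along $\partial$. As $\partial$ kills $K_2(O)$, the resulting extension by $\kappa^\times$ has a $\GL_d(O)$-equivariant splitting over $\GL_d(O)$. Transporting it by the action of $\GL_d(K)$, we get a splitting $s_\Lambda$ over the stabilizer of each lattice $\Lambda$. Both assertions are cases of the formula
\[
s_{\Lambda'}(a)\,s_\Lambda(a)^{-1}=\det(a\mid\Lambda/\Lambda'),
\]
for lattices $\Lambda'\subset\Lambda$ stabilized by $a$.

Both sides are multiplicative in chains of lattices. So we may assume $\varpi\Lambda\subset\Lambda'$, and then that $\Lambda=O^d$ and $\Lambda'=\diag(\varpi,\dots,\varpi,1,\dots,1)O^d$. Both sides are characters of the joint stabilizer, which is generated by diagonal and elementary matrices. On these the formula is (K1).
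\end{proof}

Call $a\in\GL_n(E)$ a \emph{regular $r$-th power} if it has distinct eigenvalues and $a=a_0^r$ with $a_0\in E[a]$. Let $\widehat a$ be the image of $\sigma(a,v)$ in the cover.

This element does not depend on $v$. Indeed, any other cyclic vector is $hv$ with $h\in E[a]^\times$, and $h\star a=(h\star a_0)^r$. Since $\det a$ is an $r$-th power, (K2) shows that $a\mapsto\widehat a$ commutes with conjugation in the cover, for every twisting parameter.

For a scalar matrix $\lambda$, let $\sigma_0(\lambda)=\prod_{i=1}^nh_{i,n+1}(\lambda)$, where the $h_{ij}$ are Steinberg's diagonal elements. For $\lambda\in E^{\times r}$, let $\widehat\lambda$ be its image in the cover. It is central, and for $\lambda,\lambda'\in E^{\times r}$ we have
\begin{equation}\label{eq:center}
\widehat{\lambda\lambda'}=\widehat\lambda\,\widehat{\lambda'},\qquad\widehat{\lambda a}=\widehat\lambda\,\widehat a .
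\end{equation}
To see this, we may take $a$ to be a companion matrix and $v$ the first basis vector. In each identity, the ratio of the two sides comes from a section of $\sK_2$, on $\BG_m^2$ or on $\BG_m\times\BA^{n-1}\times\BG_m$. This section is trivial at $\lambda=1$, so Lemma \ref{lem:rigid} applies.

\subsection{The metaplectic cocycle along the fibers}

In this subsection $\Gamma$ is the commutative spectral curve $\det(1-xa-yb)=0$, and $\sL$ is the cokernel of $z-xa-yb:\sO(-1)^n\to\sO^n$. These are the objects of Section 2 with $r$ replaced by $1$. The Hilbert symbols keep the given order $r$.

Suppose that $a$, $b$ and $c=ab^{-1}$ are regular $r$-th powers in $\GL_n(E)$, and that $\Gamma$ is smooth. By \eqref{eq:sides}, the tame symbols of $\{x,y\}$ on $\Gamma$ are eigenvalues of $a^{\pm1}$, $b^{\pm1}$ or $c^{\pm1}$. These are $r$-th powers in the residue fields. So $(x,y)_r$ lies in $\Br(\Gamma)$, and evaluation gives a homomorphism
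\[
R_E:\Pic(\Gamma_E)\to\mu_r,\qquad R_E(P)=(x(P),y(P))_{E(P)}
\]
for closed points $P$ off the triangle.

\begin{proposition}\label{prop:cocycle}
After multiplying $\sigma$ by a suitable constant in $K_2(E)$, we have
\[
\widehat c\;\widehat b=\widehat a\cdot R_E(\sL)^{-1}
\]
for all such pairs $(a,b)$.
\end{proposition}

\begin{proof}
Let $V=\GL_n\times\GL_n\times\BA^n$ over $E$, with coordinates $(a,b,v)$. On $V\times\BP^2$ let $\sQ$ be the quotient of $\sL$ by the section $v$. Its support meets the sides $y=0$, $x=0$, $z=0$ exactly over the divisors $V_a$, $V_b$, $V_c$ where $v$ fails to be cyclic for $a$, $b$, $c$.

No two of these divisors share a component. Indeed, any two of $a,b,c$ are independent variables, every $v\neq0$ is cyclic for some matrix, and $n\geq2$.

Off the pairwise intersections of the three divisors, the support of $\sQ$ misses a line, so it is finite over $V$. There $\sQ$ is the cokernel of an $n\times(n+1)$ matrix that drops rank in the expected codimension two. It is Cohen--Macaulay by the Buchsbaum--Rim resolution, and hence locally free over $V$.

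Off $V_a\cup V_b\cup V_c$, the functions $x,y$ act on this vector bundle as commuting automorphisms. On this open set we thus have two sections of $\sK_2$:
\[
x\star y\qquad\text{and}\qquad\eta=\sigma(c,v)\,\sigma(b,v)\,\sigma(a,v)^{-1}.
\]
We claim that $\eta\cdot(x\star y)$ extends to $V$.

Let $O$ be the local ring of a component of one of the three divisors. Put $\delta_a=\det(a\mid O^n/O[a]v)$, and define $\delta_b,\delta_c$ in the same way. Lemma \ref{lem:lattice}(2) gives $\partial\eta=\delta_c\delta_b\delta_a^{-1}$, and only the factor belonging to the divisor can differ from $1$.

At the generic point of $V$, the divisor of $v$ on $\Gamma$ is reduced, by Bertini's theorem. So (K3) applies, and the relations among symbols give
\[
x\star y=(y\star x)^{-1}=\big(x^{-1}\star(-y/x)\big)^{-1}.
\]
We now apply Lemma \ref{lem:lattice}(1) to the free $O$-module $\sQ$.
\begin{itemize}
\item On $V_a$, we have $\sQ/y\sQ=O^n/O[a]v$, with $x$ acting as $a^{-1}$. So $\partial(x\star y)=\delta_a$.
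\item On $V_b$, we have $\sQ/x\sQ=O^n/O[b]v$, with $y$ acting as $b^{-1}$. So $\partial(x\star y)=\delta_b^{-1}$.
\item On $V_c$, we have $\sQ/x^{-1}\sQ=O^n/O[c]v$, with $-y/x$ acting as $c$. So $\partial(x\star y)=\delta_c^{-1}$.
\end{itemize}
This proves the claim.

By Lemma \ref{lem:rigid}, the Hilbert symbol of $\eta\cdot(x\star y)$ is constant on the points where $\det a$ and $\det b$ are $r$-th powers. Multiplying $\sigma$ by an element of $K_2(E)$ multiplies $\eta$ by the same element, so we can make this constant $1$.

Given $(a,b)$ as in the statement, choose $v\in E^n=H^0(\sL)$ whose divisor is reduced and misses the triangle. By (K3), the Hilbert symbol of $x\star y$ at $(a,b,v)$ is $R_E(\sL)$.
\end{proof}

From now on $\sigma$ is normalized in this way. By Lemma \ref{lem:rigid}, the lifts $\widehat a$ are then independent of the choice of $\sigma$.

\section{The Shimura Correspondence}

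\subsection{Transfer of class functions}

Let $H=\{a\in G:\det a\in F^{\times r}\}$, with preimage $\wt H\subset\wt G$. The group $\wt H$ does not depend on the twisting parameter. Since $\gcd(n,r)=1$, we have $G=F^\times H$ and $F^\times\cap H=F^{\times r}$. So $H/F^{\times r}=G/F^\times$. We give this compact group volume $1$.

\begin{lemma}\label{lem:group}
Let $L\subset D$ be a maximal subfield.
\begin{enumerate}
\item For $a\in L^\times$ we have $F[a^r]=F[a]$. The $r$-th power map of $L^\times/F^\times$ is injective and multiplies Haar measure by $|r|^{n-1}$.
\item $\wt F^\times$ commutes with $\wt H$.
\item A genuine class function on $\wt H$ vanishes above every regular $a\in H\cap L$ which is not in $L^{\times r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree of $F[a]/F[a^r]$ divides $n$. It also divides $r$, by Kummer theory. Since $L^\times/F^\times$ has dimension $n-1$ over $F$, this proves (1).

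By (K2) and (K3), the commutator of lifts of $h\in L^\times$ and $a\in H\cap L$ is $(h,a)_{L\otimes E}=(h,a)_L^n$. For $h\in F^\times$ this is $(h,\det a)_F^n=1$, which gives (2). If $a\notin L^{\times r}$, the commutator is non-trivial for some $h$. As $L^\times=F^\times(H\cap L)$, we may take $h\in H$, which gives (3).
\end{proof}

For $a\in G$ regular or central, put
\[
a^*=\widehat{a^r}\in\wt H .
\]
Let $\omega$ be a unitary character of $F^\times/\mu_r$. By \eqref{eq:center}, there is a unique genuine character $\omega^*$ of the preimage of $F^{\times r}$ with $\omega^*(\lambda^*)=\omega(\lambda)$.

Let $\sH$ be the Hilbert space of class functions on $G$ that transform by $\omega$ and are square integrable modulo the center. Let $\wt\sH$ be the analogous space for $\wt H$ and $\omega^*$. In each space the irreducible characters form an orthonormal basis.

Define $T:\sH\to\wt\sH$ by
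\begin{equation}\label{eq:T}
\Delta(a^r)\,Tf(a^*)=|r|^{-(n-1)/2}\,\Delta(a)\,f(a)\qquad(a\text{ regular}),
\end{equation}
extending $Tf$ as a genuine function, and by zero above the elements that are not regular $r$-th powers. This is well defined, because a regular $a^r$ determines $a$ up to $\mu_r$. By Lemma \ref{lem:group} and the Weyl integration formula for $G/F^\times$, whose density on each torus is $\Delta^2$, the map $T$ is a unitary isomorphism.

\subsection{Measures on triples of conjugacy classes}

The regular conjugacy classes of $G$ correspond to the monic irreducible polynomials of degree $n$ over $F$. So an elliptic $t$ is a triple of regular classes $(a,b,c)$ with $\det a=\det c\det b$. Put $\Delta(t)=\Delta(a)\Delta(b)\Delta(c)$.

The roots of the three polynomials are \'etale local coordinates with values in a torus of dimension $3n-1$. The invariant top form of this torus is preserved up to sign by permutations of the roots. It therefore defines a measure $dt$ on the set of elliptic triples.

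The boundary coordinates are, up to sign, the coefficients of $f_a$ and $f_b$, together with $\det b$ times the $n-1$ middle coefficients of $f_c$. The Vandermonde formula gives
\begin{equation}\label{eq:vdm}
|ds|=|\det a\det b|^n\,\Delta(t)\,dt\,|du| .
\end{equation}
Note that $|\det a\det b|^{-n}|da\,db|$ is a Haar measure on $G^2$.

\begin{lemma}\label{lem:power}
The map $t\mapsto t^r$ takes the elliptic triples onto the elliptic triples of regular $r$-th powers. It is $r^2$-to-one, and it multiplies $dt$ locally by $|r|^{3n-1}$.
\end{lemma}

\begin{proof}
The image is elliptic by Lemma \ref{lem:group}(1). A regular $r$-th power has $r$ roots $\zeta a$, with $\zeta\in\mu_r$. Their determinants $\zeta^n\det a$ are distinct and run over a coset of $\mu_r$. So we may choose the first two roots freely, and the relation between determinants then singles out the third. The last assertion is clear on the torus.
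\end{proof}

For an elliptic triple $t$ put
\[
I(t)=\int\vol(\Gamma(t,u))\,|du| ,
\]
where the integral is over those $u\in F^g$ for which $\Gamma(t,u)$ is smooth and its function field splits both $D$ and $(x,y)_r$.

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
The map $T$ takes the irreducible characters in $\sH$ bijectively onto the irreducible characters in $\wt\sH$. Consequently, for every genuine character $\wt\omega$ of the center of $\wt G$, and $\omega(\lambda)=\wt\omega(\lambda^*)$, there is a unique bijection $\Irr_{\wt\omega}(\wt G)\to\Irr_\omega(G)$, $\wt\pi\mapsto\pi$, such that
\begin{equation}\label{eq:main}
\Delta(a^r)\,\chi_{\wt\pi}(a^*)=m\,|r|^{-(n-1)/2}\,\Delta(a)\,\chi_\pi(a)
\end{equation}
for all regular $a\in G$.
\end{theorem}

The proof combines three facts.
\begin{enumerate}
\item The integration formula of Corollary \ref{cor:fubini}, for $h_r$ and for $h_1$.
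\item The formula of Proposition \ref{prop:cocycle} for the metaplectic cocycle.
\item Lichtenbaum's theorem \cite[Theorem 4]{Lic}: for a smooth projective geometrically connected curve $\Gamma$ over a $p$-adic field, evaluation at closed points embeds $\Br(\Gamma)$ in $\Hom(\Pic(\Gamma),\BQ/\BZ)$.
\end{enumerate}

\begin{proof}
Let $f_1,f_2,f_3\in\sH$. We write $\doteq$ for equality up to a positive constant that does not depend on the $f_i$. We first prove
\begin{equation}\label{eq:tri}
\langle Tf_1*Tf_2,Tf_3\rangle\doteq\langle f_1*f_2,f_3\rangle ,
\end{equation}
where convolution is taken over $G/F^\times$.

\emph{The linear group.} For $t=(a,b,c)$ put $\Psi(t)=f_1(c)f_2(b)\overline{f_3(a)}$ if the valuations of $\det a$ and $\det b$ lie in $[0,n)$, and put $\Psi(t)=0$ otherwise. This cutoff selects a fundamental domain for the powers of a uniformizer of $F$. So $\langle f_1*f_2,f_3\rangle$ is a positive multiple of the integral of $\Psi$ over the pairs $(a,b)\in G^2$. We apply Corollary \ref{cor:fubini} to $h_r$. The curve of $(t,u)$ is $\Gamma(t^r,u)$, so \eqref{eq:vdm} gives
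\begin{equation}\label{eq:lin}
\langle f_1*f_2,f_3\rangle\doteq\int\Psi(t)\,\Delta(t)\,I(t^r)\,dt .
\end{equation}

\emph{The covering group.} For a triple $t$ of regular $r$-th powers put
\[
\wt\Psi(t)=Tf_1(\widehat c)\,Tf_2(\widehat b)\,\overline{Tf_3(\widehat a)}
\]
if the valuations of $\det a$ and $\det b$ lie in $[0,nr)$. In all other cases put $\wt\Psi(t)=0$. The integrand of $\langle Tf_1*Tf_2,Tf_3\rangle$ is $Tf_1(\widehat c)\,Tf_2(\widehat b)\,\overline{Tf_3(\widehat c\,\widehat b)}$. By Proposition \ref{prop:cocycle}, the inner product is therefore a positive multiple of the integral over $G^2$ of
\[
\wt\Psi(t)\,\epsilon(R_E(\sL)).
\]
We apply Corollary \ref{cor:fubini} to $h_1$. The outer integral is over those $(t,u)$ for which $\Gamma=\Gamma(t,u)$ splits $D$.

Fix such a point with $\wt\Psi(t)\neq0$. The class $(x,y)_r$ lies in $\Br(\Gamma)$ already over $F$, and it defines a homomorphism $R_F:\Pic(\Gamma)\to\mu_r$. For $N\in\Pic(\Gamma)$ we have $R_E(N_E)=R_F(N)^n$. So the inner integral is $\wt\Psi(t)$ times
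\begin{equation}\label{eq:inner}
\epsilon(R_E(\sL))\int_{\Pic^0(\Gamma)}\epsilon(R_F(N))^n\,dN .
\end{equation}
If $(x,y)_r$ is split over $F(\Gamma)$, then $R_F$ and $R_E$ are trivial, and \eqref{eq:inner} equals $\vol(\Gamma)$.

Suppose that it is not split. Then $R_F$ is non-trivial, by Lichtenbaum's theorem. The residue field of each closed point of $\Gamma$ splits $D$, because the fiber of $\mathbf M_s$ there has dimension $n$. So all degrees on $\Gamma$ are divisible by $n$, and
\[
\Pic(\Gamma)=\Pic^0(\Gamma)\oplus\BZ\cdot\sO(1).
\]
The line $x+y=1$ meets $\Gamma$ off the triangle, since $1$ is not an eigenvalue of $a$, $b$ or $c$. The Steinberg relation thus gives $R_F(\sO(1))=1$. Hence $R_F$ is non-trivial on $\Pic^0(\Gamma)$. As $\epsilon^n$ is faithful, \eqref{eq:inner} vanishes. We obtain
\begin{equation}\label{eq:met}
\langle Tf_1*Tf_2,Tf_3\rangle\doteq\int\wt\Psi(t)\,\Delta(t)\,I(t)\,dt .
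\end{equation}

By \eqref{eq:T}, we have $\wt\Psi(t^r)\Delta(t^r)=|r|^{-3(n-1)/2}\Psi(t)\Delta(t)$. By Lemma \ref{lem:power}, the substitution $t\mapsto t^r$ turns \eqref{eq:met} into \eqref{eq:lin}. This proves \eqref{eq:tri}.

\emph{Characters.} Since $T$ is unitary and surjective, \eqref{eq:tri} says that $Tf_1*Tf_2=C\,T(f_1*f_2)$ for some $C>0$. In both spaces, distinct irreducible characters have convolution zero, and $\chi_\pi*\chi_\pi=\chi_\pi/\dim\pi$.

Expand $T\chi_\pi=\sum_\tau c_{\pi\tau}\chi_\tau$ in the irreducible characters of $\wt H$. The convolution relations show that each non-zero $c_{\pi\tau}$ equals $C\dim\tau/\dim\pi$, and is therefore positive. They also show that each $\tau$ occurs for at most one $\pi$. As the $T\chi_\pi$ form an orthonormal basis, each of them is a single $\chi_\tau$, and every $\tau$ occurs. This proves the first assertion.

\emph{From $\wt H$ to $\wt G$.} Twisting $\wt\pi$ by $|\det|^e$ and $\pi$ by $|\det|^{re}$ preserves \eqref{eq:main}. So we may assume that $\wt\omega$ is unitary.

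By Lemma \ref{lem:group}(2), $\wt G$ is the central product of $\wt F^\times$ and $\wt H$ over the preimage of $F^{\times r}$. Its center is the center of $\wt F^\times$. By the Stone--von Neumann theorem, $\wt F^\times$ has a unique irreducible representation $\rho$ with central character $\wt\omega$, and $\dim\rho=m$. Hence $\tau\mapsto\rho\otimes\tau$ is a bijection from the irreducible representations of $\wt H$ transforming by $\omega^*$ onto $\Irr_{\wt\omega}(\wt G)$.

On $\wt H$ the character of $\rho\otimes\tau$ is $m\chi_\tau$. This gives \eqref{eq:main} almost everywhere. Both sides are locally constant on the regular set, so it holds for all regular $a$. Uniqueness follows from the linear independence of characters.
\end{proof}

We now check that for odd $r$ the lift $a^*$ is the usual one.

\begin{proposition}
If $r$ is odd, then $a^*=\wt a^{\,r}$ for every regular or central $a\in G$ and every lift $\wt a$.
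\end{proposition}

\begin{proof}
Since $(e,e)_E=(e,-1)_E=1$ for odd $r$, the element $\wt a^{\,r}$ does not depend on the twisting parameter. For a scalar $\lambda$, the elements $\sigma_0(\lambda)^r$ and $\sigma_0(\lambda^r)$ differ by a power of $\{\lambda,\lambda\}$. This proves the central case.

Now let $a$ be the universal companion matrix and $v$ the first basis vector. Consider the ratio $\sigma(a^r,v)\,\sigma^{-r}$ in $K_2$ of the function field of $\BA^{n-1}\times\BG_m$. By Lemma \ref{lem:lattice}(2), its tame symbol along a divisor is $\det(a^r\mid O[a]/O[a^r])$.

The module $O[a]/O[a^r]$ is zero unless two eigenvalues satisfy $\alpha'=\zeta\alpha$ on the divisor, with $1\neq\zeta\in\mu_r$. At the generic point of such a divisor the ordered pair $(\alpha,\alpha')$ is unique, because $\zeta\neq\zeta^{-1}$. So $\alpha$ lies in the residue field, and the tame symbol is a power of $\alpha^r$.

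By Milnor's exact sequence, the ratio is thus, modulo $r$-th powers, a constant times $\{\det a,e\}$ with $e\in E^\times$. Specializing and conjugating, we find $\zeta_0\in\mu_r$ such that
\[
a^*=\zeta_0\,(\det a,e)_E\;\wt a^{\,r}
\]
for all regular $a\in G$.

For $\lambda\in F^\times$ we have $(\wt\lambda\wt a)^r=\wt\lambda^r\,\wt a^{\,r}$, since $r$ is odd. Together with \eqref{eq:center} and the central case, this gives $(\lambda,e)_E^n=1$. So the second factor is trivial on $G$. Finally, let $a\to1$ in \eqref{eq:main}. The right side is positive, and the left side is $\epsilon(\zeta_0)$ times a positive number. Hence $\zeta_0=1$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:dim}
If $\wt\pi$ corresponds to $\pi$, then $\dim\wt\pi=m\,|r|^{-(n^2-1)/2}\dim\pi$.
\end{corollary}

\begin{proof}
Take absolute values in \eqref{eq:main} for $a$ close to $1$, where $\Delta(a^r)=|r|^{n(n-1)/2}\Delta(a)$.
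\end{proof}

\begin{corollary}\label{cor:LLC}
The set $\Irr_{\wt\omega}(\wt G)$ is in canonical bijection with the set of irreducible $n$-dimensional representations of $W_F\times\SL_2(\BC)$ with determinant $\omega$. Let $D'$ be another central division algebra of degree $n$, and let $\wt G'$ be the cover of $D'^\times$ with the same twisting parameter. Then there is a unique bijection $\Irr_{\wt\omega}(\wt G)\to\Irr_{\wt\omega}(\wt G')$ such that $\chi_{\wt\pi}(a^*)=\chi_{\wt\pi'}(a'^*)$ whenever $a,a'$ are regular with the same characteristic polynomial.
\end{corollary}

\begin{proof}
The Jacquet--Langlands correspondence \cite{DKV,Rog} identifies $\Irr_\omega(D^\times)$ with the essentially square integrable representations of $\GL_n(F)$ with central character $\omega$. It preserves characters on matching regular elements, up to the sign $(-1)^{n-1}$. The local Langlands correspondence \cite{HT,Hen} identifies the latter set with the stated set of parameters. Both assertions follow by composing with Theorem \ref{thm:main}.
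\end{proof}

Let $\Theta$ be the genuine representation of $\wt H$ whose character is the image under $T$ of the trivial character. It has dimension $|r|^{-(n^2-1)/2}$, and $\Theta\otimes\Theta^\vee$ is a representation of $H/F^{\times r}=G/F^\times$.

\begin{corollary}\label{cor:FS}
For every irreducible representation $\pi$ of $G/F^\times$,
\[
\int_{G/F^\times}\chi_\pi(a^r)\,da=\dim\Hom(\pi,\Theta\otimes\Theta^\vee).
\]
In particular, the $r$-th Frobenius--Schur indicator of $\pi$ is non-negative.
\end{corollary}

\begin{proof}
The right side is $\int|\chi_\Theta|^2\chi_\pi$. Apply the Weyl integration formula. On each torus, $\chi_\Theta$ is supported on the $r$-th powers, and
\[
\Delta(a^r)^2\,|\chi_\Theta(a^*)|^2=|r|^{-(n-1)}\Delta(a)^2 .
\]
By Lemma \ref{lem:group}(1), the substitution $a\mapsto a^r$ gives the left side.
\end{proof}

For $r=2$, this recovers the known fact that the self-dual irreducible representations of $D^\times/F^\times$ are orthogonal when $n$ is odd \cite{PRam}.

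\begin{thebibliography}{99}

\bibitem{ADK} E. Arbarello, C. De Concini and V. Kac, \emph{The infinite wedge representation and the reciprocity law for algebraic curves}, Proc. Sympos. Pure Math. 49, Part 1 (1989).

\bibitem{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Modules over regular algebras of dimension 3}, Invent. Math. 106 (1991).

\bibitem{Bea} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000).

\bibitem{DKV} P. Deligne, D. Kazhdan and M.-F. Vign\'eras, \emph{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem{Fli} Y. Flicker, \emph{Automorphic forms on covering groups of $GL(2)$}, Invent. Math. 57 (1980).

\bibitem{FK} Y. Flicker and D. Kazhdan, \emph{Metaplectic correspondence}, Publ. Math. IH\'ES 64 (1986).

\bibitem{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

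\bibitem{GGW} W. T. Gan, F. Gao and M. Weissman, \emph{L-groups and the Langlands program for covering groups}, Ast\'erisque 398 (2018).

\bibitem{GK} A. Goncharov and R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{GWZ} M. Groechenig, D. Wyss and P. Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. 221 (2020).

\bibitem{HT} M. Harris and R. Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies 151, 2001.

\bibitem{Hen} G. Henniart, \emph{Une preuve simple des conjectures de Langlands pour $GL(n)$ sur un corps $p$-adique}, Invent. Math. 139 (2000).

\bibitem{HK} E. Hrushovski and D. Kazhdan, \emph{Motivic Poisson summation}, Mosc. Math. J. 9 (2009).

\bibitem{KP} D. Kazhdan and S. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).

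\bibitem{Lic} S. Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. 7 (1969).

\bibitem{Mez} P. Mezo, \emph{Comparisons of general linear groups and their metaplectic coverings II}, Represent. Theory 5 (2001).

\bibitem{Mil70} J. Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. 9 (1970).

\bibitem{Mil} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, 1971.

\bibitem{PRam} D. Prasad and D. Ramakrishnan, \emph{Self-dual representations of division algebras and Weil groups: a contrast}, Amer. J. Math. 134 (2012).

\bibitem{PRag} G. Prasad and M. S. Raghunathan, \emph{Topological central extensions of $SL_1(D)$}, Invent. Math. 92 (1988).

\bibitem{Qui} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, 1973.

\bibitem{Rog} J. Rogawski, \emph{Representations of $GL(n)$ and division algebras over a $p$-adic field}, Duke Math. J. 50 (1983).

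\bibitem{Shi} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. 97 (1973).

\bibitem{SWW} X. Su, B. Wang and X. Wen, \emph{Topological mirror symmetry of parabolic Hitchin systems}, arXiv preprint (2022).

\bibitem{Tar} V. Tarasov, \emph{Cyclic monodromy matrices for $sl(n)$ trigonometric $R$-matrices}, Comm. Math. Phys. 158 (1993).

\bibitem{VdB} M. Van den Bergh, \emph{The center of the generic division algebra}, J. Algebra 127 (1989).

\bibitem{Zou} J. Zou, \emph{Local metaplectic correspondence and applications}, Math. Z. 305 (2023).

\end{thebibliography}

\end{document}
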